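\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\allowdisplaybreaks
\def\rr{{\mathbb R}}
\def\rn{{\rr^n}}
\def\fz{\infty}
\def\ez{\epsilon}
\def\dz{\delta}
\def\tz{\theta}
\def\sz{\sigma}
\def\gz{\gamma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The $p$-Poisson equation as $p\to\infty$]{Convergence and non-convergence as $p\to\infty$\\ of solutions to the $p$-Poisson equation with $n\ge2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}\small
\noindent{\bf Abstract.}\quad
Suppose that $n\ge2$ and that $u_p$ solves $-\Delta_pu_p=f$ with zero boundary values in a bounded domain of $\rn$. We prove that the whole family $u_p$ converges as $p\to\fz$ for a large class of sign-changing $f$, including all discrete measures, and that it fails to converge for some $f\in C_c^\fz$. The convergence proof uses an adjoint argument, which also shows that $p$-harmonic extensions of Lipschitz data converge at the rate $p^{-1/2}$ in every dimension.
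\end{minipage}
\end{center}

\section{Introduction}

Let $n\ge2$, let $\Omega\subset\rn$ be a bounded domain, and let $f$ be a finite signed Borel measure on $\Omega$. For $p>n$, denote by $u_p=u_p^f\in W^{1,p}_0(\Omega)$ the weak solution to
\begin{equation}\label{pp}
-\Delta_pu_p:=-{\rm div}(|Du_p|^{p-2}Du_p)=f\ \mbox{ in }\Omega;\quad u_p=0\ \mbox{ on }\partial\Omega,
\end{equation}
extended by zero to $\rn$. The study of the limit $p\to\fz$ goes back to Bhattacharya-DiBenedetto-Manfredi \cite{bdm} and Kawohl \cite{k}. By a \emph{cluster point} we mean a uniform limit of $u_{p_j}$ with $p_j\to\fz$. Cluster points exist, and each of them is a \emph{Kantorovich potential}, that is, a maximizer of
$$\int u\,df\quad\mbox{among all 1-Lipschitz functions $u$ on $\rn$ vanishing outside $\Omega$}.$$
We write $\mathscr K(f)$ for the set of maximizers. Evans-Gangbo \cite{eg} used this limit, along a subsequence, to construct optimal maps in Monge's problem; see \cite{bbd,gmpr,ein} for related approximations.

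Since $\mathscr K(f)$ is usually not a singleton, one is led to the selection problem:
\begin{enumerate}
\item[(Q)] Does the whole family $u_p$ converge as $p\to\fz$?
\end{enumerate}

If $f\ge0$, then all potentials equal $\dist(\cdot,\partial\Omega)$ on $\supp f$. Cluster points are $\fz$-harmonic off $\supp f$, so Jensen's uniqueness theorem \cite{j} gives a positive answer. The same argument applies whenever all potentials agree on $\supp f$. For sign-changing $f$, Ishii-Loreti \cite{il} studied (Q) and proved convergence in several cases, among them the one-dimensional and the radial ones.

The difficulty in general comes from groups of sources and sinks which balance each other exactly. On such a group a potential can often be shifted by a constant at no cost, and for finite $p$ this constant is fixed by fluxes that are exponentially small in $p$. We know of no earlier answer to (Q) for general $f$ when $n\ge2$, even for finite sums of Dirac masses.

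On the other hand, for the homogeneous equation with Lipschitz boundary data, convergence is known by \cite{bdm,j}. Bungert \cite{b} obtained the rate $p^{-1/4}$, and the rate $p^{-1/2}$ for solutions with positive gradient. He also showed that no rate better than $p^{-1}$ can hold.

This paper answers (Q). The answer is yes under the following condition, and no in general.
\begin{enumerate}
\item[(R)] For any $u,v\in\mathscr K(f)$, the set $(u-v)(\supp f)\subset\rr$ has empty interior.
\end{enumerate}

\begin{thm}\label{T1}
Suppose that $n\ge2$ and $f$ satisfies {\rm(R)}. Then $u_p$ converges uniformly to some $u_\fz\in\mathscr K(f)$ as $p\to\fz$. If $f$ is a finite linear combination of Dirac masses, then
$$\|u_p-u_\fz\|_{L^\fz(\Omega)}\le C(n,\Omega,f)\,p^{-1/4}\quad\forall p\ge5n.$$
\end{thm}

\begin{thm}\label{T2}
Suppose that $n\ge2$ and $\Omega\subset\rn$ is any bounded domain. There exist $f\in C_c^\fz(\Omega)$ with $\int f\,dx=0$ and points $x,y\in\Omega$ such that
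$$\liminf_{p\to\fz}\,[u_p(x)-u_p(y)]<0<\limsup_{p\to\fz}\,[u_p(x)-u_p(y)].$$
\end{thm}

Theorem \ref{T1} relies on the next result, which removes the gradient assumption from the rate $p^{-1/2}$ in \cite{b}. For a bounded open set $G$, a Lipschitz function $g$ on $\rn$ and $p>n$, denote by $\mathscr H_pg$ the continuous function which is $p$-harmonic in $G$ and equals $g$ outside $G$.

\begin{thm}\label{T3}
Suppose that $n\ge2$. For all such $G$ and $g$, and all $5n\le p\le q<\fz$,
$$\|\mathscr H_pg-\mathscr H_qg\|_{L^\fz(G)}\le C(n)\diam(G)\Lip(g)\,p^{-1/2}.$$
The same bound thus holds for $q=\fz$, where $\mathscr H_\fz g:=\lim_{q\to\fz}\mathscr H_qg$ is the $\fz$-harmonic extension.
\end{thm}

\begin{rem}\rm
(i) Condition (R) holds whenever $\supp f$ is countable.

(ii) Let $f\in L^1(\Omega)$. Then (R) holds if $\supp f$ is covered by the closures of countably many connected open sets $O\subset\Omega$ with $f\ne0$ a.e. in $O$. An example is $f=\chi_A-\chi_B$, where $A,B$ are disjoint finite unions of domains.

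Indeed, apply Kantorovich duality \cite{v} to $\overline\Omega$ with $\partial\Omega$ collapsed to a point. Since $f^+\perp f^-$, almost every $x$ with $f(x)\ne0$ is an endpoint of a segment along which all potentials are affine with the same slope $\pm1$. Hence $Du=Dv$ a.e. in $O$ for $u,v\in\mathscr K(f)$, and $u-v$ is constant on $\overline O$.
\end{rem}

In Section 2 we prove Theorems \ref{T1}\&\ref{T2} from the following ingredients:
\begin{enumerate}
\item[(a)] a gap estimate (Theorem \ref{gap}), which bounds the length of any interval of values that $u_p-v$ omits on $\supp f$, where $v$ is a cluster point. It is proved in Section 5 from Theorem \ref{T3} and a rigidity property of pairs of $\fz$-harmonic functions (Lemma \ref{rigid}).
\item[(b)] a sequence of arrays of thin dipoles (Theorem \ref{array}). Each array reverses the sign of $u(x)-u(y)$ for all cluster points $u$, however small its amplitude. The arrays are built in Section 3.
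\end{enumerate}

Theorem \ref{T3} is proved in Section 4 with the method that Fa-Miao-Zhou \cite{fmz}, extending Evans-Smart \cite{es}, used for the differentiability of absolute minimizers. One smooths the Hamiltonian $H$, adds viscosity to the Aronsson equation, and integrates functions of the gradient against the Green function of the linearized operator, with constants independent of the smoothing. Our starting point is that the regularized $p$-Laplace equation is exactly such a viscous Aronsson equation, with $H=\sqrt{\tz^2+|\cdot|^2}$. This $H$ is not uniformly strongly convex and concave as $\tz\to0$, so the estimates of \cite{fmz} must be replaced by weighted ones.

The idea of obtaining a rate by differentiating in the viscosity parameter is due to Evans \cite{e}; see also Tran \cite{t}. Problem (Q) is also analogous to the convergence problem for P\'olya's algorithm in approximation theory; see Descloux \cite{d}.

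\section{Proofs of Theorems \ref{T1}\&\ref{T2}}

Write $\med\{a,b,c\}$ for the middle one of three numbers, and set
$$Z=\supp f\cup(\rn\setminus\Omega).$$
In this section and in Section 5, $C$ depends only on $n$, $\Omega$ and $|f|(\Omega)$ unless stated otherwise. We use three standard facts.
\begin{itemize}
\item For $p>n$, a continuous $W^{1,p}(\rn)$-function vanishing outside a bounded open set $O$ belongs to $W^{1,p}_0(O)$.
\item The constant in Morrey's inequality is uniform in $p\ge2n$.
\item If $y_r\to y$ uniformly as $r\to\fz$ and $O$ is bounded and open, then
\begin{equation}\label{lsc}
\|Dy\|_{L^\fz(O)}\le\liminf_{r\to\fz}\|Dy_r\|_{L^r(O)}.
\end{equation}
\end{itemize}

\begin{lem}\label{basic}
\begin{enumerate}
\item[(i)] For $p\ge2n$ we have $\|Du_p\|_{L^p}\le1+C/p$ and $|u_p(x)-u_p(y)|\le C|x-y|^{1-n/p}$.
\item[(ii)] The family $\{u_p\}_{p\ge2n}$ is precompact in $C^0(\overline\Omega)$, and its cluster points belong to $\mathscr K(f)$.
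\item[(iii)] For fixed $p>n$, the map $f\mapsto u_p^f$ is continuous from $L^1(\Omega)$ to $C^0(\overline\Omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
Testing \eqref{pp} with $u_p$ gives $\|Du_p\|_{L^p}^{p-1}\le C$. With Morrey's inequality this yields (i) and the precompactness. By \eqref{lsc}, cluster points are 1-Lipschitz. Since $u_p$ minimizes $\frac1p\int|Du|^p\,dx-\int u\,df$, we have $\int(\psi-u_p)\,df\le|\Omega|/p$ for all 1-Lipschitz $\psi$ vanishing outside $\Omega$. This gives (ii). Finally, (iii) follows from $(|a|^{p-2}a-|b|^{p-2}b)\cdot(a-b)\ge2^{2-p}|a-b|^p$ and Morrey's inequality.
\end{proof}

The following gap estimate is proved in Section 5. Note that $u_p-v=0$ outside $\Omega$, so the interval below lies on one side of $0$.

\begin{thm}\label{gap}
Let $v$ be a cluster point and $p\ge5n$. Suppose that the interval $(a,b)$ is contained in the range of $u_p-v$ and is disjoint from $(u_p-v)(Z)$. Set
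$$Q=f(\{u_p-v\ge b\})\ \mbox{ if }a\ge0,\qquad Q=f(\{u_p-v\le a\})\ \mbox{ if }b\le0.$$
\begin{enumerate}
\item[(i)] If $Q=0$, then $b-a\le Cp^{-1/4}$.
\item[(ii)] If $Q\ne0$, then $b-a\le C\frac{\log p}p+\frac C{p|Q|}$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $u=\lim_ju_{p_j}$ and $v$ are distinct cluster points. Replacing $f$ by $-f$ if necessary, we may assume $\max(u-v)>0$. By (R), there is an interval $[a,b]\subset(0,\max(u-v))$ with $a<b$ which misses the compact set $(u-v)(Z)$.

Let $\phi=\med\{0,u-v-a,b-a\}$. Both $v+\phi$ and $u-\phi$ vanish outside $\Omega$, and their gradients equal $Du$ or $Dv$ almost everywhere. So they are 1-Lipschitz. Since $u,v\in\mathscr K(f)$, we get $\int\phi\,df\le0$ and $\int\phi\,df\ge0$. Thus $f(\{u-v>b\})=0$.

For large $j$, the interval $(a,b)$ lies in the range of $u_{p_j}-v$ and misses $(u_{p_j}-v)(Z)$. Moreover,
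$$Z\cap\{u_{p_j}-v\ge b\}=Z\cap\{u-v>b\}.$$
Theorem \ref{gap} (i) gives $b-a\le Cp_j^{-1/4}\to0$, a contradiction. Hence there is exactly one cluster point $u_\fz$, and $u_p\to u_\fz$ by Lemma \ref{basic} (ii).

Now let $f=\sum_{i=1}^Nm_i\dz_{x_i}$. The set $(u_p-u_\fz)(Z)$ has at most $N+1$ points. Up to finitely many points, the range of $u_p-u_\fz$ is therefore a union of at most $N+2$ intervals to which Theorem \ref{gap} applies. Each $Q$ is a partial sum of the $m_i$, so it is either zero or bounded away from zero independently of $p$. Adding the lengths gives the rate.
\end{proof}

For Theorem \ref{T2} we need the following result from Section 3. Denote by $e_1$ the vector $(1,0,\cdots,0)$, and put $J(u)=u(e_1)-u(0)$.

\begin{thm}\label{array}
Suppose that $B(0,10)\subset\Omega$. There exist $F_k\in C_c^\fz(B(0,2))$, $k\ge1$, of mean zero, with the following property. For any $k$ and any $\dz_1,\dots,\dz_k>0$, every cluster point $u$ for $f=\sum_{i\le k}\dz_iF_i$ satisfies
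$$(-1)^kJ(u)\ge1/30.$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{T2}]
The function $u_p(x_0+tx)/t$ solves \eqref{pp} with datum $tf(x_0+tx)$. So we may assume $B(0,10)\subset\Omega$.

Let $\dz_1=1$. Suppose that $\dz_1,\dots,\dz_k$ are chosen, and let $f_k=\sum_{i\le k}\dz_iF_i$. By Theorem \ref{array} and Lemma \ref{basic} (ii), there is $p_k>k+2n$ with $(-1)^kJ(u^{f_k}_{p_k})>1/40$. By Lemma \ref{basic} (iii), there is $\eta_k>0$ such that
\begin{equation}\label{stab}
(-1)^kJ(u^f_{p_k})>1/50\quad\mbox{whenever }\|f-f_k\|_{L^1}\le\eta_k.
\end{equation}
Choose $\dz_{k+1}>0$ so that
$$\dz_{k+1}\|F_{k+1}\|_{C^{k+1}}\le2^{-k}\quad\mbox{and}\quad\dz_{k+1}\|F_{k+1}\|_{L^1}\le2^{-k}\min_{i\le k}\eta_i.$$
Then $f=\sum_i\dz_iF_i$ belongs to $C_c^\fz(\Omega)$, has mean zero, and satisfies $\|f-f_k\|_{L^1}\le\eta_k$ for all $k$. The claim follows from \eqref{stab}.
\end{proof}

\begin{rem}\rm
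(i) Under (R), the limit has an intrinsic description. It is the only $v\in\mathscr K(f)$ which is $\fz$-harmonic in $\rn\setminus Z$ and has the minimality property in Lemma \ref{test} (ii). Indeed, the proof of Theorem \ref{gap} (i) uses nothing else about $v$, so the argument above shows that any such $v$ equals $u_\fz$.

(ii) We do not claim that the exponents $1/4$ and $1/2$ in Theorems \ref{T1}\&\ref{T3} are optimal.
\end{rem}

\section{Proof of Theorem \ref{array}}

We first show that a cluster point minimizes its Lipschitz constant outside balanced groups of sources.

\begin{lem}\label{ext}
Suppose that $\supp f\subset K=K_1\cup\dots\cup K_N$, where the $K_i\subset\Omega$ are disjoint compact sets with $f(K_i)=0$. Let $u$ be a cluster point. Let $W$ be a Lipschitz function vanishing outside $\Omega$, such that $W-u$ equals a constant $c_i$ on each $K_i$. Then
$$\|Du\|_{L^\fz(\Omega\setminus K)}\le s:=\|DW\|_{L^\fz(\Omega\setminus K)}.$$
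\end{lem}

\begin{proof}
Let $\kappa>0$, and let $\rho>0$ be so small that the sets $O_i=\{\dist(\cdot,K_i)<\rho\}$ have disjoint closures in $\Omega$. Put $\zeta=\kappa(\rho-\dist(\cdot,K))_+$. Define
$$z_p=\med\{W-\zeta,\,u_p+c_i,\,W+\zeta\}\ \mbox{ in }O_i,\qquad z_p=W\ \mbox{ elsewhere},$$
and let $E=\bigcup_i\{x\in O_i:|u_p+c_i-W|<\zeta\}$.

Take $p$ large along the sequence defining $u$. Then $K\subset E$, so $\int z_p\,df=\int u_p\,df$. By minimality, $\int|Du_p|^p\,dx\le\int|Dz_p|^p\,dx$. We have $Dz_p=Du_p$ a.e. in $E$, and $|Dz_p|\le s+\kappa$ a.e. outside $E$. Hence
$$\int_{\Omega\setminus\bigcup_iO_i}|Du_p|^p\,dx\le\int_{\Omega\setminus E}|Du_p|^p\,dx\le|\Omega|(s+\kappa)^p.$$
Apply \eqref{lsc}, and let $\rho,\kappa\to0$.
\end{proof}

Write $x=(x_1,x')$ and fix a unit vector $e\in\rr^{n-1}$. For $k\ge1$, let
$$y_k=10^{-3}2^{-k}e,\qquad\rho_k=|y_k|/4,\qquad\ell_k=1/N_k,$$
where the integer $N_k$ is so large that $\ell_k\le10^{-3}\rho_k$. The tubes $T_k=\rr\times\overline{B(y_k,\rho_k)}$ are pairwise disjoint. Set
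$$h_k(x')=\frac{\ell_k}{20}\Big(1-\frac{|x'-y_k|}{\rho_k}\Big)_+.$$
For $\sz=\pm1$ and $0\le j<N_k$, the \emph{cone of sign $\sz$} with center $a=(j+\frac12+\frac\sz4)\ell_k$ is the set
$$\{x\in T_k:\ |x_1-a|\le h_k(x')\}.$$
These double cones are convex, compact, pairwise disjoint and contained in $B(0,2)$.

Let $\beta_k^\sz\ge0$ be a smooth function which is positive exactly in the interiors of the cones of sign $\sz$ in $T_k$, and let $\beta_0^\sz=0$. With $\sz_k=(-1)^k$, define
$$F_k=-\sz_k\,\partial_1\big(\beta_{k-1}^{\sz_k}+\beta_k^{\sz_k}\big).$$
Thus $F_k$ completes the tube $T_{k-1}$ and fills half of the tube $T_k$.

\begin{proof}[Proof of Theorem \ref{array}]
Write $f=\sum_{i\le k}\dz_iF_i=-\partial_1B$ with $B=\sum_{i\le k}\dz_i\sz_i(\beta_{i-1}^{\sz_i}+\beta_i^{\sz_i})$. Call a cone \emph{active} if $B\ne0$ in its interior. The active cones are all cones in $T_1,\dots,T_{k-1}$, together with the cones of sign $\sz_k$ in $T_k$. Inside an active cone, $B$ has the sign of the cone, and $f$ has integral zero over it. Let $K$ be the union of the active cones.

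\medskip\noindent{\it Step 1.}
We construct a Lipschitz function $W$ with compact support in $\Omega$ such that
\begin{equation}\label{W}
W-\sz x_1\mbox{ is constant on each active cone of sign }\sz,\quad|DW|\le0.07\mbox{ a.e. outside }K.
\end{equation}
Let $m=\sz_k/20$ and $\varphi=\med\{-(9-|x|)_+,\,x_1,\,(9-|x|)_+\}$. Then $\varphi$ is 1-Lipschitz and equals $x_1$ in $B(0,4)$.

Fix $i\le k$. Let $a_1<a_2<\cdots$ be the centers of the active cones in $T_i$, and $s_1,s_2,\dots$ their signs. For $x'\in B(y_i,\rho_i)$ and $h=h_i(x')$, let $\chi_i(\cdot,x')$ be the piecewise affine function which vanishes outside $(-1,2)$, has nodes $-1$, $a_j\pm h$, $2$, and satisfies
$$\chi_i(a_j\pm h,x')=\pm(s_j-m)h.$$
Put $\chi_i=0$ for other $x'$, and $W=m\varphi+\sum_{i\le k}\chi_i$. On the $j$-th cone, $W=s_j(x_1-a_j)+ma_j$.

Between two consecutive active cones, whose centers are at distance $\lambda$, we have
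$$\partial_1W=\frac{m\lambda-(s_j+s_{j+1})h}{\lambda-2h},\qquad0\le h\le\frac{\ell_i}{20}.$$
If $i<k$, then $\lambda=\ell_i/2$ and $s_j+s_{j+1}=0$, so $|\partial_1W|\le1/16$. If $i=k$, then $\lambda=\ell_k$ and $s_j+s_{j+1}=2\sz_k$, so $|\partial_1W|\le1/18$. On the two end intervals, $|\partial_1W|\le1/20+\ell_i\le1/16$.

In particular, $|\partial_1\chi_i|\le1/8$ outside $K$. As $h$ varies, the nodes move with speed at most $1$ and the nodal values with speed at most $21/20$. So $|D_{x'}\chi_i|\le2|Dh_i|\le10^{-4}$ outside $K$. Outside the supports of the $\chi_i$ we have $|DW|\le1/20$. This proves \eqref{W}.

\medskip\noindent{\it Step 2.}
Let $u$ be a cluster point. By \eqref{W}, the function $W$ is 1-Lipschitz. Since $u\in\mathscr K(f)$,
$$\int B\,\partial_1u\,dx=\int uf\,dx\ge\int Wf\,dx=\int|B|\,dx.$$
As $|Du|\le1$, this forces $Du=\sz e_1$ a.e. in each active cone of sign $\sz$. Thus $W-u$ is constant on each active cone. Lemma \ref{ext} now gives $|Du|\le0.07$ a.e. in $\Omega\setminus K$.

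\medskip\noindent{\it Step 3.}
The segment $[0,1]\times\{y_k\}$ meets $K$ in $N_k$ intervals of total length $1/10$. On these intervals $u$ has slope $\sz_k$. On the rest of the segment it is locally $0.07$-Lipschitz. Hence
$$\sz_k[u(1,y_k)-u(0,y_k)]\ge0.1-0.9\times0.07=0.037.$$
Since $u$ is 1-Lipschitz and $|y_k|\le10^{-3}$, we conclude that $\sz_kJ(u)\ge0.035>1/30$.
\end{proof}

\section{An adjoint method for the $p$-Laplacian}

In this section we prove Theorem \ref{T3}, and $C$ depends only on $n$. By translation and scaling, assume that $0\in G$, $\diam G\le1$, $g(0)=0$ and $\Lip(g)\le1$. Fix $p\ge5n$ and set
$$r=\frac1p,\qquad\ez_0=\frac1{p-2}\le\frac1{4n},\qquad\gz=1-2(n-1)\ez_0\ge\frac12.$$
Note that $r^{\gz-1}\le C$ and $r^{-n/p}\le C$.

We first replace $G$ by a smooth domain with locally constant boundary data. Let $\{z_i\}$ be a maximal subset of $\partial G$ with mutual distances at least $4r$, and let
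$$V=B(0,3)\setminus\bigcup_i\overline{B(z_i,r)}.$$
For $\tz\in(0,1]$, let $H(\xi)=\sqrt{\tz^2+|\xi|^2}$. For $\ez\in(0,\ez_0]$, consider
\begin{equation}\label{reg}
\begin{cases}
\mathscr A_H[u]+\ez\Delta u:=H_{\xi_i}(Du)H_{\xi_j}(Du)u_{x_ix_j}+\ez\Delta u=0&\mbox{in }V,\\
u=g(z_i)\mbox{ on }\partial B(z_i,r),\quad u=0\mbox{ on }\partial B(0,3).
\end{cases}
\end{equation}
If $\ez=1/(s-2)$, this is the Euler-Lagrange equation of $\int H(Du)^s\,dx$. It is uniformly elliptic, with smooth coefficients depending only on $Du$. By classical theory \cite{gt}, it obeys the comparison principle and has a unique solution $u=u^{\tz,\ez}\in C^\fz(\overline V)$.

Below we write $H$ for $H(Du)$, and set
$$\nu=\frac{Du}H,\qquad X=DH=D^2u\,\nu,\qquad A=\nu\otimes\nu+\ez I,\qquad P=I-\nu\otimes\nu.$$
Then $|\nu|<1$, and \eqref{reg} reads $\nu\cdot X=-\ez\Delta u$. The linearized operator is
$$L\phi={\rm tr}(AD^2\phi)+2H^{-1}PX\cdot D\phi,$$
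and $L(u_{x_k})=0$ for all $k$.

\begin{lem}\label{grad}
We have $|u-g(z_i)|\le10|x-z_i|^\gz$ in $V$ for all $i$, and $H\le C_0$ in $V$, where $C_0=C_0(n)\ge2$.
\end{lem}

\begin{proof}
Let $t=|x-z_i|\in[r,4]$ and $\psi=10(t^\gz-r^\gz)$. Since $\psi'\ge1\ge\tz$ and $\psi''=(\gz-1)\psi'/t<0$,
$$\mathscr A_H[\psi]+\ez\Delta\psi\le\frac{\psi'}t\Big[\frac{\gz-1}2+(n-1)\ez\Big]\le0.$$
On the components of $\partial V$ other than $\partial B(z_i,r)$ we have $t\ge3r$. There $\psi\ge2t$, while $|u-g(z_i)|\le t+r\le2t$. By comparison, $|u-g(z_i)|\le\psi$ in $V$. In particular, $|Du|\le10r^{\gz-1}\le C$ on $\partial B(z_i,r)$.

Similarly, $|u|\le3-e\cdot x$ in $V$ for every unit vector $e$, so $|Du|\le1$ on $\partial B(0,3)$. The maximum principle for $L(u_{x_k})=0$ completes the proof.
\end{proof}

Fix $x_0\in V$. Let $\Theta\ge0$ be the Green function of $L$ with pole $x_0$, that is, the solution to $-L^\ast\Theta=\dz_{x_0}$ in $V$ with $\Theta=0$ on $\partial V$. It is integrable. As in \cite[Section 4]{fmz}, there is a probability density $\rho$ on $\partial V$ such that
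\begin{equation}\label{green}
\phi(x_0)+\int_V(L\phi)\,\Theta\,dx=\int_{\partial V}\phi\rho\,dS\quad\forall\phi\in C^2(\overline V).
\end{equation}
In particular,
\begin{equation}\label{osc}
\int_V(L\phi)\,\Theta\,dx\le\max_{\overline V}\phi-\min_{\overline V}\phi.
\end{equation}

\begin{lem}\label{adj1}
We have
$$\int_V\frac{|X|^2+\ez|D^2u|^2}H\,\Theta\,dx\le2C_0\quad\mbox{and}\quad\int_V\frac{|X|^2}{H^2}\,\Theta\,dx\le2\log\frac{C_0}\tz.$$
\end{lem}

\begin{proof}
The Hessian of $\xi\mapsto H(\xi)$ at $Du$ is $P/H$. Since $L(u_{x_k})=0$, the chain rule gives
$$H\,LH=\langle PX,X\rangle+\ez\,{\rm tr}(PD^2uD^2u)=(1-\ez)|X|^2-(\nu\cdot X)^2+\ez|D^2u|^2.$$
Moreover, $H^2L(\log H)=H\,LH-\langle AX,X\rangle$, where $\langle AX,X\rangle=(\nu\cdot X)^2+\ez|X|^2$. By the equation, $(\nu\cdot X)^2\le n\ez^2|D^2u|^2$. As $\ez\le1/(4n)$, we obtain
\begin{equation}\label{bern}
H\,LH\ge H^2L(\log H)\ge(1-2\ez)|X|^2+\ez(1-2n\ez)|D^2u|^2\ge\frac{|X|^2+\ez|D^2u|^2}2.
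\end{equation}
Apply \eqref{osc} to $\phi=H$ and to $\phi=\log H$, noting that $\tz\le H\le C_0$.
\end{proof}

The next estimate replaces a lower bound on the gradient.

\begin{lem}\label{adj2}
If $\tz\log(C_0/\tz)\le\ez^2$, then $\int_VH\Theta\,dx\le C$.
\end{lem}

\begin{proof}
Since $|x|\le3$ in $V$, we have
\begin{equation}\label{Lx}
L|x|^2\ge2|\nu|^2+2n\ez-12|X|/H.
\end{equation}
By \eqref{osc}, the Cauchy-Schwarz inequality and Lemma \ref{adj1},
$$2n\ez\int_V\Theta\,dx\le9+12\Big(2\log\frac{C_0}\tz\Big)^{1/2}\Big(\int_V\Theta\,dx\Big)^{1/2}.$$
Hence $\int_V\Theta\,dx\le C\ez^{-2}\log(C_0/\tz)\le C/\tz$.

Next, $LH\ge0$ and \eqref{Lx} give
$$L(H|x|^2)=|x|^2LH+H\,L|x|^2+4\langle AX,x\rangle\ge2H|\nu|^2-36|X|.$$
Using \eqref{osc} and Lemma \ref{adj1} again,
$$2\int_VH|\nu|^2\Theta\,dx\le9C_0+36(2C_0)^{1/2}\Big(\int_VH\Theta\,dx\Big)^{1/2}.$$
Since $H=H|\nu|^2+\tz^2/H\le H|\nu|^2+\tz$, it follows that
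$$\int_VH\Theta\,dx\le C+C\Big(\int_VH\Theta\,dx\Big)^{1/2},$$
which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $q>p$, and take $\tz$ so small that $\tz\log(C_0/\tz)\le(q-2)^{-2}$. The Dirichlet problem for $L$ is uniquely solvable. So $u^{\tz,\ez}$ is smooth in $\ez$ by the implicit function theorem. The derivative $\dot u=\partial_\ez u$ vanishes on $\partial V$ and satisfies $L\dot u=-\Delta u$.

For $1/(q-2)\le\ez\le\ez_0$, formula \eqref{green} and Lemmas \ref{adj1}\&\ref{adj2} yield
$$|\dot u(x_0)|=\Big|\int_V\Delta u\,\Theta\,dx\Big|\le\sqrt n\Big(\int_V\frac{|D^2u|^2}H\Theta\,dx\Big)^{1/2}\Big(\int_VH\Theta\,dx\Big)^{1/2}\le\frac C{\sqrt\ez}.$$
Integrating in $\ez$, we get $|u^{\tz,1/(p-2)}-u^{\tz,1/(q-2)}|\le Cp^{-1/2}$ in $V$.

Let $s\in\{p,q\}$. The functions $u^{\tz,1/(s-2)}$ are equi-Lipschitz and minimize $\int_VH(Du)^s\,dx$. As $\tz\to0$, they therefore converge uniformly to the $s$-harmonic function $h_s$ in $V$ with the same boundary values. Thus
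$$|h_p-h_q|\le Cp^{-1/2}\quad\mbox{in }V.$$

By Lemma \ref{grad}, $|h_s-g(z_i)|\le C/p$ in $\overline V\cap\overline{B(z_i,4r)}$. By minimality and H\"older's inequality, $\|D\mathscr H_sg\|_{L^p(B(0,3))}\le C$. Morrey's inequality then gives
\begin{equation}\label{hole}
|\mathscr H_sg-g(z_i)|\le C/p\quad\mbox{in }\overline{B(z_i,4r)}.
\end{equation}
The balls $\overline{B(z_i,4r)}$ cover $\partial(G\cap V)$. By comparison, $|\mathscr H_sg-h_s|\le C/p$ in $G\cap V$. This proves the theorem in $G\cap V$, and \eqref{hole} proves it in $G\setminus V$.
\end{proof}

\section{Proof of Theorem \ref{gap}}

Let $G=\rn\setminus Z$, and let $\mathscr H_r$ refer to this open set. By minimality and \eqref{lsc}, $\mathscr H_\fz g$ is Lipschitz whenever $g$ is. Each $u_r$ is $r$-harmonic in $G$. If $v$ is a cluster point, comparison gives $|\mathscr H_rv-u_r|\le\sup_Z|v-u_r|$, and hence $v=\mathscr H_\fz v$.

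\begin{lem}\label{test}
Let $Z$ be the union of disjoint closed sets $Z_-\supset\rn\setminus\Omega$ and $Z_+$, and let $Q=f(Z_+)$. Let $z$ be Lipschitz and $\alpha<\beta$. Say that a function $y$ is \emph{separating} if $y\le\alpha$ on $Z_-$ and $y\ge\beta$ on $Z_+$, and then put $E=\{\alpha<y<\beta\}\subset G$.
\begin{enumerate}
\item[(i)] If $y=\pm(u_r-z)$ is separating, then, with the same sign,
$$\int_E|Du_r|^r\,dx\le\int_E|Dz|^r\,dx\pm r(\beta-\alpha)Q.$$
\item[(ii)] If $v$ is a cluster point, $y=\pm(v-z)$ is separating and $Q=0$, then $\|Dv\|_{L^\fz(E)}\le\|Dz\|_{L^\fz(E)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Testing \eqref{pp} with $\pm\med\{0,y-\alpha,\beta-\alpha\}$ gives
$$\int_E|Du_r|^{r-2}Du_r\cdot(Du_r-Dz)\,dx=\pm(\beta-\alpha)Q.$$
So (i) follows from the convexity of $|\cdot|^r$. For (ii), apply (i) with $\alpha+\kappa$ and $\beta-\kappa$ along the sequence defining $v$, use \eqref{lsc}, and let $\kappa\to0$.
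\end{proof}

\begin{lem}\label{trunc}
Let $y=\mathscr H_rg$, and let $z$ and $\zeta\ge0$ be Lipschitz. If $F=\{|y-z|\ge\zeta\}$ is contained in $G$, then
$$\int_F|Dy|^r\,dx\le\int_F(|Dz|+|D\zeta|)^r\,dx.$$
Consequently, if $A$ is compact, $O$ is open and $A\subset O\subset G$, then
\begin{equation}\label{usc}
\limsup_{r\to\fz}\|D\mathscr H_rg\|_{L^r(A)}\le\|D\mathscr H_\fz g\|_{L^\fz(O)}.
\end{equation}
\end{lem}

\begin{proof}
The function $\med\{z-\zeta,y,z+\zeta\}$ equals $y$ outside the compact set $F$, and equals $z+\zeta$ or $z-\zeta$ on $F$. The first claim thus follows from the minimality of $y$. For \eqref{usc}, take $z=\mathscr H_\fz g$ and $\zeta=\kappa\dist(\cdot,A)$. Then $A\subset F\subset O$ for large $r$. Let $r\to\fz$, and then $\kappa\to0$.
\end{proof}

The next lemma says that the largest slope of two $\fz$-harmonic functions is the same near every level set of their difference.

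\begin{lem}\label{rigid}
Let $U^i=\mathscr H_\fz g^i$ with $g^i$ Lipschitz, $i=1,2$, and let $w=U^1-U^2$. Let $I$ be a bounded open interval with $\overline I\cap w(Z)=\emptyset$. Then
$$S(J):=\max_{i=1,2}\|DU^i\|_{L^\fz(\{w\in J\})}$$
takes the same value for all nonempty open intervals $J\subset I$.
\end{lem}

\begin{proof}
Let $U^i_r=\mathscr H_rg^i$, $w_r=U_r^1-U_r^2$ and $M_r=\max_i|DU_r^i|$. Set
$$e_r=\big(|DU_r^1|^{r-2}DU_r^1-|DU_r^2|^{r-2}DU_r^2\big)\cdot Dw_r.$$
From the identity
$$2(|a|^{r-2}a-|b|^{r-2}b)\cdot(a-b)=(|a|^{r-2}+|b|^{r-2})|a-b|^2+(|a|^{r-2}-|b|^{r-2})(|a|^2-|b|^2)$$
we get $\frac12M_r^{r-2}|Dw_r|^2\le e_r$. Clearly also $e_r\le4M_r^r$.

Fix open intervals $J_0\Subset J_1\Subset J\subset I$ and $J_1'\Subset J'\subset I$. Let $\phi$ be the compactly supported function with $\phi'=\chi_{J_1}/|J_1|-\chi_{J_1'}/|J_1'|$. For large $r$, the function $\phi(w_r)$ has compact support in $G$. Testing both equations with it and subtracting, we obtain
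$$\frac1{|J_1|}\int_{\{w_r\in J_1\}}e_r\,dx=\frac1{|J_1'|}\int_{\{w_r\in J_1'\}}e_r\,dx.$$

Take $\zeta\in C_c^\fz(J_1)$ with $\zeta\ge0$ and $\zeta=1$ near $\overline{J_0}$. Test the equation of $U^i_r$ with $U_r^i\zeta(w_r)^2$ and sum over $i$. With constants $C'$ independent of $r$,
$$\int\zeta(w_r)^2M_r^r\,dx\le C'\int\zeta(w_r)|\zeta'(w_r)|M_r^{r-1}|Dw_r|\,dx.$$
By the Cauchy-Schwarz inequality and the preceding relations, for large $r$,
$$\int_{\{w\in J_0\}}M_r^r\,dx\le\int\zeta(w_r)^2M_r^r\,dx\le C'\int_{\{w_r\in J_1\}}e_r\,dx\le C'\int_{\{w_r\in J_1'\}}M_r^r\,dx.$$
For large $r$, the sets $\{w_r\in J_1'\}$ lie in a fixed compact subset of $\{w\in J'\}$. Take $r$-th roots and let $r\to\fz$. By \eqref{lsc} and \eqref{usc}, we get $S(J_0)\le S(J')$. Exhausting $J$ gives $S(J)\le S(J')$, and the roles of $J$ and $J'$ can be exchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
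Replacing $f$ by $-f$ if necessary, assume $a\ge0$. Let
$$Z_-=Z\cap\{u_p-v\le a\},\qquad Z_+=Z\cap\{u_p-v\ge b\},$$
so that $Q=f(Z_+)$. Let $g(x)$ be the average of $u_p$ over $B(x,1/p)$. By Lemma \ref{basic} (i) and H\"older's inequality,
\begin{equation}\label{moll}
|g-u_p|\le\frac Cp,\qquad|Dg(x)|\le\Big(1+C\frac{\log p}p\Big)\|Du_p\|_{L^p(B(x,1/p))}.
\end{equation}
In particular, $\Lip(g)\le1+C\log p/p$.

We first prove (ii). If $Q<0$, Lemma \ref{test} (i) with $y=u_p-v$ gives $0\le|\Omega|+p(b-a)Q$, as required.

If $Q>0$, let $z=g/\max\{1,\Lip(g)\}$. Then $z$ is 1-Lipschitz and $|z-u_p|\le C_1\log p/p$. Suppose that $b-a>8C_1\log p/p$. For large $r$ in the sequence defining $v$, the function $y=z-u_r$ is separating for $\alpha=a+\frac{b-a}4$ and $\beta=b-\frac{b-a}4$. Lemma \ref{test} (i) gives $0\le|\Omega|-r(b-a)Q/2$, which is false for large $r$. This proves (ii).

The proof of (i) takes 4 steps. Assume $Q=0$.

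\medskip\noindent{\it Step 1.}
Let $U=\mathscr H_\fz g$ and $w=U-v$. By comparison, $|\mathscr H_pg-u_p|\le C/p$. Thus, by Theorem \ref{T3} and Lemma \ref{basic} (i), there is $\dz=Cp^{-1/2}$ such that
\begin{equation}\label{close}
|U-u_p|\le\dz,\qquad|U-g|\le\dz,\qquad\mathop{\rm osc}_{B(x,1/p)}(u_p-v)\le\dz\quad\forall x\in\rn.
\end{equation}
Put $\ell=(b-a)/20$. We may assume $\dz\le\ell/4$, since otherwise (i) holds. For $1\le k\le6$, let
$$I_k=(a+k\ell,\,b-k\ell),\qquad A_k=\{w\in I_k\}.$$
We have $w\le a+\dz$ on $Z_-$ and $w\ge b-\dz$ on $Z_+$. By Lemma \ref{rigid},
$$S:=\max\{\|DU\|_{L^\fz(A_k)},\|Dv\|_{L^\fz(A_k)}\}$$
does not depend on $k$.

Moreover, $S>0$. Otherwise $\med\{a+\ell,w,b-\ell\}$ would be constant on $\rn$. But it equals $a+\ell$ outside $\Omega$, and it is larger at a point where $u_p-v=(a+b)/2$.

\medskip\noindent{\it Step 2.}
Choose $C_2\ge\max\{\|U\|_{L^\fz},\ell\}$, depending only on $n$, $\Omega$ and $|f|(\Omega)$. Let $\eta=\ell/(4C_2)$ and $z=(1-\eta)U$. Then $y=z-v$ satisfies $|y-w|\le\ell/4$. So $y$ is separating for $(\alpha,\beta)=I_2$, and $A_3\subset\{y\in I_2\}\subset A_1$. By Lemma \ref{test} (ii),
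\begin{equation}\label{vslope}
\|Dv\|_{L^\fz(A_3)}\le(1-\eta)S.
\end{equation}
Since $S>0$, it follows that $S=\|DU\|_{L^\fz(A_6)}$.

\medskip\noindent{\it Step 3.}
The function $u_p-v$ is separating for $(\alpha,\beta)=I_4$. By \eqref{close}, the set $E=\{u_p-v\in I_4\}$ lies in $A_3$. Lemma \ref{test} (i) and \eqref{vslope} give
$$\|Du_p\|_{L^p(E)}\le|\Omega|^{1/p}(1-\eta)S.$$
By \eqref{close} again, $B(x,1/p)\subset E$ for every $x\in A_5$. Hence \eqref{moll} yields
\begin{equation}\label{gslope}
\|Dg\|_{L^\fz(A_5)}\le\Big(1+C\frac{\log p}p\Big)(1-\eta)S.
\end{equation}

\medskip\noindent{\it Step 4.}
Apply Lemma \ref{trunc} with
$$y=\mathscr H_rg,\qquad z=g,\qquad\zeta=\frac{4\dz}\ell\dist(w,I_6).$$
For large $r$ we have $|y-g|\le2\dz$, so $A_6\subset F\subset A_5$. On $A_5$ we have $|D\zeta|\le8\dz S/\ell$ a.e. Letting $r\to\fz$ and using \eqref{lsc} and \eqref{gslope},
$$S=\|DU\|_{L^\fz(A_6)}\le\Big(1+C\frac{\log p}p\Big)(1-\eta)S+\frac{8\dz}\ell S.$$
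Dividing by $S$ gives $\eta\le C\log p/p+8\dz/\ell$, that is,
$$\ell^2\le C\ell\,\frac{\log p}p+Cp^{-1/2}.$$
Therefore $b-a=20\ell\le Cp^{-1/4}$, which proves (i).
\end{proof}

\end{document}
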